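\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ctr}{\mathrm{ctr}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\Rin}{R_{\mathrm{in}}}
\newcommand{\Rout}{R_{\mathrm{out}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Learning to Price Against a Moving Benchmark}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller posts prices to $T$ buyers, whose values are arbitrary but fixed in advance, and sees only who buys. We show that her minimax regret against price paths of total variation $V$ is $\tilde\Theta(T^{2/3}(1+V)^{1/3})$, and that one polynomial-time algorithm attains this rate for all $V$ at once. Standard tracking methods give $T^{3/4}V^{1/4}$, which we prove is unavoidable if values can react to the seller. The result follows from a theorem about adversarial bandits. For every metric on $K$ arms, the minimax regret against arm sequences that travel distance $P$ is $\tilde\Theta(\min\{T,\sqrt{T(K+\lambda P)}\})$, where $\lambda$ is the local density of the metric, and $P$ need not be known. For arms on a line, this replaces the product $KP$ in the classical bound by the sum $K+P$.
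\end{abstract}

\section{Introduction}

Consider a seller who quotes one price per round and learns only whether the item was sold. Two classical results describe what she can achieve without statistical assumptions. Kleinberg and Leighton \cite{KL} allow arbitrary values and compare her with the best \emph{fixed} price. The optimal regret is then $\tilde\Theta(T^{2/3})$. Paes Leme, Sivan, Teng and Worah \cite{PSTW} let the benchmark move, by comparing with the buyer's value itself. When the value changes by at most $\epsilon$ per round, the optimal loss per round is $\tilde\Theta(\epsilon^{1/2})$.

Each result holds one side of the problem nearly still. In the first, the benchmark cannot follow the market. In the second, consecutive values must be almost equal, so that a single rejection is reliable evidence. The goal set in \cite{PSTW} was to let both the buyer and the benchmark be non-stationary. We take up this goal with no restriction on the value sequence: the seller must compete with every price path, with a regret that depends only on how much the path moves. We determine this regret up to logarithmic factors.

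\paragraph{Motivation}
In an advertising market, consecutive impressions can have very different values even though a good reserve price drifts slowly. The same holds for a stream of different customers. In such markets it is the good price that is regular, and not the values. A guarantee in terms of the price path needs no model of the noise around it. The same question arises in any bandit problem whose actions have a geometry: does it help to know that the good action moves in small steps, as opposed to arbitrary jumps?

Section~\ref{sec:setting} defines the model, and Section~\ref{sec:results} summarizes the results and the proofs.

\paragraph{Related Work}
Feng and Rezaeimoghadam \cite{FR} extend the first-best guarantees of \cite{PSTW} to a known total variation budget and to linear contexts. Their values remain noiseless functions of a slowly changing parameter. Work on non-stationary stochastic pricing and Lipschitz bandits, such as \cite{JZ,NGV}, measures changes in the reward model. We allow the rewards to change arbitrarily. Switching benchmarks for discontinuous rewards have been studied with full feedback \cite{BDS}, and for pricing with menus \cite{DLS}.

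Regret in terms of the length of a comparator path was introduced by Zinkevich \cite{Zin}, and is well understood for convex losses with full information \cite{ZLZ}. For adversarial bandits, the standard tool is EXP3.S \cite{ACFS}, with regret $\tilde O(\sqrt{(S+1)KT})$ against $S$ switches. It charges equally for short and long moves. Applied to a grid of prices, it gives $\tilde O(T^{2/3}+T^{3/4}V^{1/4})$, the best previous bound we know for our problem. The exponent $3/4$ also appears in the bandit bound of \cite{CGGG} for Lipschitz policies of a scalar context, which covers paths of bounded speed if time is used as the context. Koren, Livni and Mansour \cite{KLM} study bandits on a metric space, but they charge the learner for moving and keep the comparator fixed.

The closest result is due to Zhang \cite{Zhang}, who obtains $O(\sqrt{(S+1)KT}\log^4T)$ without knowing $S$ when rewards are fixed in advance. Marinov and Zimmert \cite{MZ} had shown this to be impossible for adaptive rewards; see also \cite{QW}. Zhang's theorem is the uniform-metric case of ours, with a better logarithmic factor. Like his algorithm, ours looks for improvements on dyadic intervals, uses a prior that favors a baseline, and pays for exploration out of the improvements it finds. Our weights follow the Prod rule \cite{CMS}, with the biased prior of \cite{SNL}. Pools of sampled candidates whose analysis needs an oblivious adversary are used in memory-bounded learning \cite{PZ,PR}. Chaining weak learners is the idea of online boosting \cite{BKL}, and local density comes from the study of graph bandwidth \cite{Feige}.

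\section{Setting}\label{sec:setting}

\paragraph{General setting.}
There are $T\ge2$ rounds. Values $v_1,\dots,v_T\in[0,1]$ are fixed before play begins, except in Appendix~\ref{app:adaptive}. In round $t$ the seller posts $p_t\in[0,1]$, observes $\one\{v_t\ge p_t\}$, and earns $r_t(p_t)$, where $r_t(p)=p\,\one\{v_t\ge p\}$.

More generally, in a bandit problem there are $K\ge2$ arms and reward functions $r_t:[K]\to[0,1]$, again fixed in advance. The learner plays an arm $i_t$ and observes only $r_t(i_t)$. The arms carry a known metric $\dist$, which need not be related to the rewards. Writing $B(i,\varrho)$ for the closed ball of radius $\varrho$, the \emph{local density} of the metric is
\[
\lambda=\max_{i\in[K],\ \varrho>0}\frac{|B(i,\varrho)|-1}{\varrho}.
\]
For consecutive integers, $\lambda\le2$. For the uniform metric, $\lambda=K-1$.

\paragraph{Loss metrics.}
A \emph{benchmark} is any sequence $u=(u_1,\dots,u_T)$ of prices or arms, and it may depend on all the rewards. The regret against $u$ is
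\[
\Reg(u)=\sum_t r_t(u_t)-\E\sum_t r_t(i_t),
\]
with $i_t=p_t$ in the pricing problem. The \emph{length} of an arm sequence is $P(u)=\sum_{t<T}\dist(u_t,u_{t+1})$. For $\alpha\ge1$, the \emph{$\alpha$-variation} of a price path is
\[
V_\alpha(u)=\max_{t_0<t_1<\cdots<t_k}\ \sum_{i=1}^k|u_{t_i}-u_{t_{i-1}}|^\alpha .
\]
Thus $V_1$ is total variation, and larger $\alpha$ discounts small oscillations. The notations $\tilde O$ and $\tilde\Theta$ hide powers of $\log T$.

\section{Our Results and Techniques}\label{sec:results}

\paragraph{Our results}
Theorem~\ref{thm:metric} gives, for every finite metric, one algorithm with
\[
\Reg(u)=\tilde O\Big(\sqrt{T(K+\lambda P(u))}\Big)\qquad\text{for all }u,
\]
together with a matching lower bound for the same metric. Hence local density is the only feature of the geometry that affects the minimax regret, up to logarithms. Table~\ref{tab} lists the consequences for pricing (Theorem~\ref{thm:price}) and for Lipschitz bandits (Corollary~\ref{cor:lip}).

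\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
Benchmark & EXP3.S, tuned & This paper (tight)\\
\midrule
Prices, total variation $V$ & $T^{3/4}V^{1/4}$ & $T^{2/3}V^{1/3}$\\[2pt]
Prices, $\alpha$-variation $V$ & $T^{\frac{\alpha+2}{\alpha+3}}V^{\frac1{\alpha+3}}$ & $T^{\frac{\alpha+1}{\alpha+2}}V^{\frac1{\alpha+2}}$\\[2pt]
$K$ arms on a line, length $P$ & $\sqrt{TK(1+P)}$ & $\sqrt{T(K+P)}$\\[2pt]
Lipschitz rewards on $[0,1]^d$, length $V$ & $T^{\frac{d+2}{d+3}}V^{\frac1{d+3}}$ & $T^{\frac{d+1}{d+2}}V^{\frac1{d+2}}$\\
\bottomrule
\end{tabular}
\caption{Regret up to logarithmic factors, for $1\le V\le T$ and $K+P\le T$. Our algorithms are not given $V$, $P$ or $\alpha$.}\label{tab}
\end{table}

For example, a benchmark price can cross the whole price range a constant number of times and still be matched with regret $\tilde O(T^{2/3})$, the rate for a fixed price. Theorem~\ref{thm:adaptive} shows that the regret is $\Omega(T^{3/4}V^{1/4})$ if values may depend on the seller's past. So no analysis that also covers adaptive adversaries, such as the usual one for exponential weights, can give our rate.

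\paragraph{Our techniques}
\emph{Step 1: free tests with binary outcomes (Section~\ref{sec:search}).}
We first suppose that a few arms can be tested in each block of time, and that some slowly moving arm often passes. The difficulty is that decoy arms may also pass and lead a local search astray. We grow a tree with one node per successful block. Each node searches a ball whose radius is proportional to the size of its subtree, and only for a time proportional to that size. Successes are credited in post-order. This makes the future of all earlier nodes independent of the draws of a later node. A draw can then be called good or bad according to that future, and a good draw is found quickly.

\emph{Step 2: a weak learner (Section~\ref{sec:metric}).}
We implement the tests using a random fraction $\rho$ of the rounds. Given any baseline, this removes an inverse-polylogarithmic fraction of its regret, up to an error of $\tilde O(\sqrt{T(K+\lambda P)/\rho})$. The tests of all nodes except the root are paid for by the improvement they produce. This is why $P$ need not be known.

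\emph{Step 3: boosting (Section~\ref{sec:metric}).}
Step 1 needs a baseline that ignores the tests run against it, so a weak learner cannot explore around its own improved output. We therefore chain many weak learners with geometrically increasing $\rho$. Early ones have poor baselines but are rarely played, and their costs form a geometric series.

\paragraph{Comment on the first-best benchmark.}
Against price paths that move by at most $\epsilon$ per round, the optimal regret per round is $\tilde\Theta(\epsilon^{1/3})$ once $T\ge1/\epsilon$. When the values themselves move this slowly, the rate $\epsilon^{1/2}$ of \cite{PSTW} is better, and our theorem does not recover it. The gap between the two exponents is the exact cost of allowing arbitrary values. We have not tried to optimize logarithmic factors.

\section{Warmup: Tests Are Free, Outcomes Are Binary}\label{sec:search}

In this section and in the upper bound of the next, we assume that $T$ is a power of two and $K\le T$. We rescale the metric so that $\lambda=1$. Then $|B(i,\varrho)|\le1+\varrho$, and distinct arms are at distance at least $1$. Put
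\[
h=10\log_2T,\qquad\text{so that } h\ge10\text{ and } e^{-h}\le T^{-14}.
\]

Fix a number of \emph{blocks} $n\le T$ and parameters $\gamma,\kappa,\pi\in(0,1]$. Let
\begin{equation}\label{eq:mN}
m=\lceil 8h^2/\kappa\rceil,\qquad N=\lceil 3hm/\gamma\rceil .
\end{equation}
An unknown array $M:[n]\times[K]\times[N]\to\{0,1\}$ is fixed in advance. In block $\tau$, a player places arms in some of $N$ \emph{slots} and then sees the outcomes. Arm $i$ in slot $k$ \emph{succeeds} if $M(\tau,i,k)=1$. The block is \emph{won} if some arm succeeds. Let $w$ be the number of blocks won.

The player maintains a tree. Its root is named $0$, and it has one node named $s$ for each won block $s$. For $\tau>s$, let $c_s(\tau)$ be the size of the subtree of $s$, including $s$, at the start of block $\tau$. Each non-root node has a center $\ctr(s)\in[K]$ and a cap $\capa(s)$. Its \emph{level} in block $\tau$ is $\lfloor\log_2c_s(\tau)\rfloor$, and it is \emph{active} in block $\tau$ if
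\[
\gamma(\tau-s)\le c_s(\tau)\le\capa(s).
\]
The nodes are also kept in a list, which initially contains only the root.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm 1: Tree search.} In block $\tau$:
\begin{enumerate}
\item Scan the list from first to last. Each active non-root node $s$ draws $m$ independent uniform arms from its ball $B(\ctr(s),c_s(\tau)/\kappa)$. The root makes $m$ independent attempts, each of which draws a uniform arm from $[K]$ with probability $\pi$ and otherwise does nothing.
\item Place the draws in slots $1,2,\dots$ in this order, and observe the outcomes.
\item If the block is won, let the first successful draw be arm $i$, drawn by node $s$. Create node $\tau$ as a child of $s$, with $\ctr(\tau)=i$. Set $\capa(\tau)=c_s(\tau)$, or $\capa(\tau)=\infty$ if $s$ is the root. Insert $\tau$ into the list immediately before $s$.
\end{enumerate}
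\end{minipage}}
\end{center}

The list is a post-order of the tree: every node is preceded by its descendants, and the root is last. If $y$ is a child of a non-root node $s$, then the definition of the cap gives
\begin{equation}\label{eq:cap}
c_s(\tau)\ge\capa(y)+c_y(\tau)\qquad\text{for all }\tau>y .
\end{equation}

\begin{lemma}\label{lem:budget}
Algorithm 1 makes at most $N$ draws in each block. Over all blocks, the non-root nodes make at most $Nw$ draws.
\end{lemma}

\begin{proof}
By \eqref{eq:cap}, the subtree of an active node is at most half as large as the subtree of any of its non-root ancestors. So in block $\tau$, the active nodes of a given level $\ell$ have disjoint subtrees. Each of these subtrees has at least $2^\ell$ nodes, all lying in $[\tau-2^{\ell+1}/\gamma,\tau)$. The number of such active nodes is therefore at most $2^{-\ell}$ times the number of won blocks in this window. This is at most $2/\gamma$, and its sum over $\tau$ is at most $2w/\gamma$.

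There are at most $h$ levels. So each block has at most $m(1+2h/\gamma)\le N$ draws, and the non-root nodes make at most $2hmw/\gamma\le Nw$ draws in total.
\end{proof}

\begin{lemma}\label{lem:track}
Fix $G\subseteq[n]$ and arms $z_1,\dots,z_n$ such that $M(\tau,z_\tau,k)=1$ for all $\tau\in G$ and $k\in[N]$. With probability at least $1-T^{-6}$,
\[
|G|\le 2w+(2h+2)\big(\gamma n+\kappa P(z)\big)+\frac{Kh}{\pi m}.
\]
\end{lemma}

\begin{proof}
All intervals below are intervals of integers. Put $z_{n+1}=z_n$, and define the additive function
\[
\phi(\tau,\sigma)=\sum_{\tau\le\tau'<\sigma}\big(\gamma+\kappa\,\dist(z_{\tau'},z_{\tau'+1})\big).
\]

\emph{The future of earlier nodes.}
Generate the draws from independent random numbers, with a separate supply for each pair (node name, block). For a node $s$ and a block $\tau>s$, let $H_s(\tau)$ consist of the nodes that precede $s$ at the start of block $\tau$, together with all descendants they ever acquire. By the insertion rule, the existing members of $H_s(\tau)$ form an initial segment of the list from then on. Their activity, their balls, their slots and the children they acquire are therefore unaffected by the other nodes. It follows that
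\[
U_s(\tau)=\{\sigma\in G:\ \sigma\ge\tau,\ \sigma\notin H_s(\tau)\}
\]
is determined without the random numbers of $s$ for blocks $\tau,\tau+1,\dots$.

Let $F_s$ be the set of blocks $\sigma\in G$, $\sigma>s$, in which neither $s$ nor any node preceding it makes a successful draw. In particular, $F_0$ consists of the blocks of $G$ that are not won. The definitions give
\begin{equation}\label{eq:incl}
U_s(\tau')\subseteq U_s(\tau)\ \text{ for }\tau'\ge\tau,\qquad
F_s\cap[\tau,n]\subseteq U_s(\tau),\qquad
F_s\cap(y,n]\subseteq F_y\ \text{ for a child $y$ of $s$}.
\end{equation}

For $0\le j\le h$ and $\tau<b\le n+1$, call block $\tau$ \emph{$(s,j,b)$-promising} if
\[
|U_s(\tau)\cap[\tau,\sigma)|\ge(2j+2)\,\phi(\tau,\sigma)\qquad\text{for all }\sigma\in(\tau,b].
\]
Taking $\sigma=\tau+1$ shows that a promising block belongs to $G$. Call a child $y$ of $s$ \emph{$(j,b)$-sound} if $\ctr(y)=z_y$ and block $y$ is $(s,j,b)$-promising.

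\emph{A good event.}
Fix $(s,j,b)$ with $s\ne0$. A draw of $s$ in block $\tau$ is a \emph{trial} if $s$ has level $j$, its ball contains $z_\tau$, the block is $(s,j,b)$-promising, and no earlier draw in the block succeeds. A trial \emph{hits} if it equals $z_\tau$. A hit creates a $(j,b)$-sound child of $s$.

Condition on the random numbers of all other nodes, and reveal those of $s$ one draw at a time. Whether a draw is a trial is known before it is revealed. The ball has at most $2^{j+2}/\kappa$ arms, so each trial hits with conditional probability at least $\kappa2^{-j-2}$. Hence, except with probability $e^{-h}$, at most $2^{j+2}h/\kappa$ trials occur before the first hit. If there is no hit, this count includes all trials.

For the root, a trial is an attempt in a $(0,h,n+1)$-promising block in which no earlier draw succeeds. It hits with probability $\pi/K$, and the corresponding bound is $Kh/\pi$. There are at most $3hT^2$ statements in all, so they hold together with probability at least $1-T^{-6}$. We assume this from now on. The rest of the proof is deterministic.

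\medskip\noindent\textbf{Claim.} \emph{Let $0\le\ell\le h$. Suppose that $y$ is $(\ell,b)$-sound, and that $c_y(\tau)<2^\ell$ and $c_y(\tau)\le\capa(y)$ for all $\tau\in(y,b)$. Then}
\[
|F_y\cap(y,b)|\le\frac{\ell}{h}\,c_y(b)+2\ell\,\phi(y,b).
\]

We use induction on $\ell$, and for fixed $\ell$ on $b$. There is nothing to prove if $b=y+1$, which is forced when $\ell=0$.

Let $s$ be the parent of $y$. A node preceding $y$ either belongs to $H_s(y)$ or descends from $y$. So every block of $U_s(y)$ is a node in the subtree of $y$ or belongs to $F_y$. For $\tau\in(y,b)$, soundness and the claim with $\tau$ in place of $b$ give
\[
(2\ell+2)\phi(y,\tau)\le c_y(\tau)+|F_y\cap(y,\tau)|\le2c_y(\tau)+2\ell\,\phi(y,\tau).
\]
Thus $c_y(\tau)\ge\phi(y,\tau)\ge\gamma(\tau-y)+\kappa\,\dist(z_y,z_\tau)$. Throughout $(y,b)$, therefore, $y$ is active and its ball contains $z_\tau$.

Split $(y,b)$ into maximal intervals on which the level of $y$ is constant. Let $[\tau_0,\tau_1)$ be one of them, with level $j<\ell$. Let $x$ be the first $(j,\tau_1)$-sound child of $y$ in this interval, or $x=\tau_1$ if there is none. Below, ``promising'' means $(y,j,\tau_1)$-promising. We count three kinds of blocks in $F_y\cap[\tau_0,\tau_1)$.

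\smallskip
(i) \emph{Promising blocks before $x$.} Each such block of $F_y$ contributes $m$ trials, and no trial hits before block $x$. Their number is at most $2^{j+2}h/(\kappa m)\le2^j/(2h)$.

\smallskip
(ii) \emph{Other blocks before $x$.} If $\tau\in[\tau_0,x)$ is not promising, there is $\sigma\in(\tau,\tau_1]$ with
\[
|U_y(\tau)\cap[\tau,\sigma)|<(2j+2)\phi(\tau,\sigma).
\]
We can take $\sigma\le x$. Indeed, if $\sigma>x$ then $x$ is promising, so $U_y(\tau)\supseteq U_y(x)$ has at least $(2j+2)\phi(x,\sigma)$ elements in $[x,\sigma)$. Subtracting these gives the displayed inequality with $\sigma=x$.

Choose such intervals $[\tau,\sigma)$ greedily from left to right, starting each at the first non-promising block not yet covered. They are disjoint, lie in $[\tau_0,x)$, and cover all its non-promising blocks. By \eqref{eq:incl}, together they contain at most $(2j+2)\phi(\tau_0,x)$ blocks of $F_y$.

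\smallskip
(iii) \emph{Blocks from $x$ on,} when $x<\tau_1$. We have $x\notin F_y$ and $\capa(x)=c_y(x)\ge2^j$. For $\tau\in(x,\tau_1)$ we have $c_y(\tau)<2^{j+1}$, so \eqref{eq:cap} gives $c_x(\tau)<2^j\le\capa(x)$. The claim for $j$ therefore applies to $x$. Using \eqref{eq:incl} and $c_x(\tau_1)\le c_y(\tau_1)-c_y(\tau_0)$, we get
\[
|F_y\cap[x,\tau_1)|\le\frac jh\big(c_y(\tau_1)-c_y(\tau_0)\big)+2j\,\phi(x,\tau_1).
\]

Adding the three bounds and using $j\le\ell-1$,
\[
|F_y\cap[\tau_0,\tau_1)|\le\frac{2^j}{2h}+\frac{\ell-1}{h}\big(c_y(\tau_1)-c_y(\tau_0)\big)+2\ell\,\phi(\tau_0,\tau_1).
\]
The levels of the intervals are distinct, so the numbers $2^j$ sum to at most $2c_y(b)$. Summing over the intervals proves the claim.

\medskip
\emph{The root.}
Apply the same three-part count to the root, with $j=h$ and $[\tau_0,\tau_1)=[1,n+1)$. Part (i) gives $Kh/(\pi m)$, and part (ii) is unchanged. In part (iii) the claim applies because $\capa(x)=\infty$ and $c_x\le w<2^h$. Hence
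\[
|F_0|\le \frac{Kh}{\pi m}+(2h+2)\phi(1,n+1)+w .
\]
Since $|G|\le w+|F_0|$, the lemma follows.
\end{proof}

\section{Benchmark Moves in a Metric, Length Is Unknown}\label{sec:metric}

We now return to bandit feedback, where a test is noisy and uses up rounds.

\begin{theorem}\label{thm:metric}
For every metric on $K$ arms, there is an algorithm running in time polynomial in $K$ and $T$ such that, for all rewards and all benchmarks $u$,
\[
\Reg(u)=O\Big(\sqrt{T\big(K+\lambda P(u)\big)}\,\log^7T\Big).
\]
Conversely, for every metric, every $P\ge0$ and every algorithm, there are rewards and a benchmark with $P(u)\le P$ and $\Reg(u)=\Omega(\min\{T,\sqrt{T(K+\lambda P)}\})$. Both implied constants are absolute.
\end{theorem}

For the upper bound, pad the horizon to a power of two with zero rewards and rescale to $\lambda=1$. Fix $u$ and write $P=P(u)$. We may assume $K,P\le T$, since otherwise the bound is trivial. For a random arm sequence $A$, let
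\[
R(A)=\E\sum_t\big(r_t(u_t)-r_t(A_t)\big).
\]

\paragraph{One stage.}
The algorithm is a chain of stages. At the start of round $t$, a stage receives an input arm $I_t$ and recommends an output arm $O_t$. Once all stages have done so, a fresh uniform number $\xi_t\in[0,1]$ is drawn. Each stage owns a fixed subinterval of $[0,1]$, of some length $\rho$. It chooses the played arm, and uses the observed reward, only when $\xi_t$ falls in this subinterval.

Before round $1$, the stage draws a block length $L$, a target gain $a$, and a guess $Q$ for $K+P$. It draws $L$, $a$ and $Q/K$ independently and uniformly from $\{1,2,4,\dots,T\}$, and sets
\[
Z=72h^2\sqrt{TQ/\rho},\qquad n=\frac TL,\qquad\gamma=\frac{Z}{an},\qquad\kappa=\frac Z{aQ},\qquad\pi=\sqrt{K/Q}.
\]
The triple $(L,a,Q)$ is \emph{admissible} if $a\le L$ and $\gamma,\kappa\le1$. If it is not, the stage always recommends and plays $I_t$, and we put $w=0$.

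Otherwise, define $m$ and $N$ by \eqref{eq:mN}, and put $q=\rho/(2N)$ and $\theta=4h/a$. Then $N\le36h^3/(\gamma\kappa)=\rho a^2/(144hL)$, so $q\ge72hL/a^2$. Consequently
\begin{equation}\label{eq:par}
N\le T,\qquad\theta/q\le1/2,\qquad4\theta^2L/q\le h .
\end{equation}
The stage cuts its subinterval into $2N$ cells of length $q$, labeled $(k,+)$ and $(k,-)$ for $k\in[N]$.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm 2: A stage with an admissible triple.} Split time into $n$ blocks of $L$ rounds and run Algorithm 1 on them. At the start of a block, begin a \emph{test} in each occupied slot $k$, with that slot's arm $\iota_k$ and weight $W_k=1$. In round $t$ of the block:
\begin{enumerate}
\item Let $\Phi=e^h+\sum_kW_k$, summing over all tests of the block. For each running test $k$, set $O_t=\iota_k$ with probability $W_k/\Phi$. With the remaining probability, set $O_t=I_t$.
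\item If $\xi_t$ is in cell $(k,+)$ and test $k$ is running, play $\iota_k$. If $\xi_t$ is anywhere else in the stage's subinterval, play $I_t$.
\item For each running test $k$, multiply $W_k$ by $1+\theta\hat g_{k,t}$, where
\[
\hat g_{k,t}=\frac{r_t(\iota_k)\one\{\xi_t\in(k,+)\}-r_t(I_t)\one\{\xi_t\in(k,-)\}}{q}.
\]
If now $W_k<e^{-6h^2}$, stop the test and freeze its weight.
\end{enumerate}
At the end of the block, report that slot $k$ succeeded if $W_k\ge e^{2h}$.
\end{minipage}}
\end{center}

Given everything that precedes $\xi_t$, the estimate $\hat g_{k,t}$ has mean $g_{k,t}=r_t(\iota_k)-r_t(I_t)$ and second moment at most $2/q$. Also $|\theta\hat g_{k,t}|\le1/2$.

\begin{lemma}\label{lem:stage}
Suppose that each $I_t$ is a function of $\xi_1,\dots,\xi_{t-1}$ and of random numbers independent of $\xi$ and of the stage's own random numbers. Write $\Rin=R(I)$, $\Rout=R(O)$ and $\Gamma=\E[aw]$. Then:
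\begin{enumerate}
\item[(a)] $\Rin-\Rout\ge\Gamma/4-1$.
\item[(b)] The expected regret in the rounds played by the stage is at most $\rho\Rin+\rho h\Gamma+24h^2\sqrt{\rho TK}$.
\item[(c)] $\Rin\le4h^3\Gamma+1400\,h^5\sqrt{T(K+P)/\rho}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In round $t$, $\Phi$ is multiplied by $1+\theta\sum_k(W_k/\Phi)\hat g_{k,t}$, where the sum is over running tests. It starts a block at most $e^h+N$. It ends the block at least $e^h$, and at least $e^{2h}$ if the block is won. Since $\ln(1+x)\le x$, each block satisfies
\[
\theta\sum_t\sum_k\frac{W_k}{\Phi}\,\hat g_{k,t}\ge h\,\one\{\text{the block is won}\}-Ne^{-h}.
\]
The inner sum has the same expectation as $r_t(O_t)-r_t(I_t)$. Divide by $\theta$, sum over blocks and take expectations. The total error is at most $anNe^{-h}\le T^2e^{-h}\le1$.

\smallskip
(b) The expected regret in these rounds equals $\rho\Rin-\E[q\sum g_{k,t}]$, where the sum is over all tests and the rounds in which they run. We may replace $g$ by $\hat g$ inside the expectation. The final weight of any test is at least $e^{-6h^2}/2\ge e^{-7h^2}$, so its estimates sum to at least $-7h^2/\theta\ge-2ha$. Each test thus contributes at most $2haq=\rho ha/N$.

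By Lemma~\ref{lem:budget}, the tests of non-root nodes contribute at most $\rho h\Gamma$ in expectation. Given the triple, the root makes $\pi mn$ draws in expectation. They contribute at most
\[
\frac{\rho ha\,\pi mn}{N}\le\frac{\rho\pi\,a\gamma n}3=\frac{\rho\pi Z}{3}=24h^2\sqrt{\rho TK}.
\]

\smallskip
(c) Let $Q$ now denote the smallest possible guess with $Q\ge K+P$, and let $Z$ be the corresponding value. Then $Q\le2(K+P)\le4T$, so $Z/Q\ge1$. For a set $Y$ of rounds, put $\Delta(Y)=\sum_{t\in Y}(r_t(u_t)-r_t(I_t))$.

\emph{Locating the regret in blocks.}
The benchmark has at most $P+1\le Q$ constant segments. Split them into at most $hQ$ dyadic intervals. Replace each of these by a dyadic subinterval $Y$, possibly itself, that maximizes $\Delta(Y)$. The resulting intervals are disjoint, and their values of $\Delta$ sum to at least $\Delta([T])$.

Discard those with $\Delta(Y)<2Z|Y|/T$ or $\Delta(Y)<2Z/Q$. Their values sum to at most $(2h+2)Z$. Give each remaining $Y$ the type $(L,a)$, where $L=|Y|$ and $a$ is the power of two with $a\le\Delta(Y)<2a$. Then $1\le a\le L$, $a>Z/n$ and $a>Z/Q$, so $(L,a,Q)$ is admissible.

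Every proper suffix of such a $Y$ is a union of at most $h/2$ dyadic subintervals, each with $\Delta<2a$. Hence every prefix of $Y$ has $\Delta\ge-ha$. Let $G_{L,a}$ be the set of intervals of type $(L,a)$, viewed as blocks of length $L$. These sets depend only on $I$, and
\begin{equation}\label{eq:types}
\Delta([T])\le(2h+2)Z+2\sum_{L,a}a\,|G_{L,a}| .
\end{equation}

\emph{The benchmark passes its tests.}
Condition on the stage having drawn an admissible triple $(L,a,Q)$. This does not change the law of $(I,\xi)$. Define $M(\tau,i,k)=1$ if a test of arm $i$ in slot $k$ of block $\tau$ would succeed. The array $M$ is a function of $(I,\xi)$, so it is independent of the random numbers of Algorithm 1.

Consider one such hypothetical test, ignoring the stopping rule. For $|x|\le1/2$ we have $1/(1+x)\le1-x+2x^2$. So the conditional mean of $1/(1+\theta\hat g_t)$ is at most $\exp(-\theta g_t+4\theta^2/q)$. It follows that $W^{-1}\exp\big(\sum_t(\theta g_t-4\theta^2/q)\big)$, with the sum over the elapsed rounds of the block, is a nonnegative supermartingale starting at $1$. By its maximal inequality and \eqref{eq:par}, with probability at least $1-e^{-h}$,
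\begin{equation}\label{eq:W}
\ln W\ge\theta\sum_t g_t-2h\qquad\text{after every prefix of the block.}
\end{equation}
There are at most $T^3$ choices of $(\tau,i,k)$, so \eqref{eq:W} holds for all of them with probability at least $1-T^{-6}$.

Let $z_\tau$ be the benchmark's arm in the first round of block $\tau$. Then $P(z)\le P\le Q$. If $\tau\in G_{L,a}$, the benchmark plays $z_\tau$ throughout the block. For a test of this arm in any slot, \eqref{eq:W} gives $\ln W\ge-4h^2-2h\ge-6h^2$ at all times, so the test is not stopped. At the end of the block it gives $\ln W\ge4h-2h=2h$, so the test succeeds.

\emph{Applying the search guarantee.}
Condition on $(I,\xi)$ and apply Lemma~\ref{lem:track} to $G_{L,a}$ and $z$. We have $a\gamma n=Z$, $a\kappa P(z)\le Z$, and $aKh/(\pi m)\le\pi Z/(8h)\le Z$. Thus, except with total probability $2T^{-6}$,
\[
a|G_{L,a}|\le2aw+(4h+5)Z .
\]
Since $a|G_{L,a}|\le T$ always, we obtain
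\[
\E\big[a|G_{L,a}|\big]\le2\,\E[aw\mid L,a,Q]+6hZ .
\]
There are at most $h^2$ types, and each triple has probability at least $h^{-3}$. Taking expectations in \eqref{eq:types} gives $\Rin\le4h^3\Gamma+13h^3Z$. Finally, $Z\le102h^2\sqrt{T(K+P)/\rho}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Set
\[
\nu=\frac1{16h^3},\qquad J=16h^4,\qquad\rho_j=\frac\nu2(1-\nu)^{J-j}\quad(0\le j\le J).
\]
Then $\sum_j\rho_j\le1/2$, $\sum_j\sqrt{\rho_j}\le\sqrt{2/\nu}$ and $\rho_0\le e^{-h}$.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm 3: The chain.} Give stages $1,\dots,J$ disjoint subintervals of $[0,1]$, of lengths $\rho_1,\dots,\rho_J$, and independent random numbers. Let $A^0_t$ be a fixed arm. Stage $j$ takes input $A^{j-1}_t$ and produces output $A^j_t$. If $\xi_t$ belongs to a stage, that stage plays. Otherwise, play $A^J_t$.
\end{minipage}}
\end{center}

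There are $O(\log^4T)$ stages, each with at most $T$ nodes and $T$ slots, so the running time is polynomial. A stage uses feedback only from rounds that it plays itself. By induction, $A^{j-1}_t$ is a function of $\xi_1,\dots,\xi_{t-1}$ and the random numbers of stages before $j$. So Lemma~\ref{lem:stage} applies to every stage.

Write $R_j=R(A^j)$ and $X=1500h^5\sqrt{T(K+P)}$. Parts (a) and (c) of the lemma give
\[
R_j\le(1-\nu)R_{j-1}+\nu X/\sqrt{\rho_j}.
\]
We claim that
\begin{equation}\label{eq:Rj}
R_j\le2X/\sqrt{\rho_j}\qquad(0\le j\le J).
\end{equation}
This holds for $j=0$ because $R_0\le T$. The inductive step follows from $\rho_{j-1}=(1-\nu)\rho_j$ and $2\sqrt{1-\nu}+\nu\le2$.

Parts (a) and (b) bound the regret of the arms actually played:
\[
\Reg(u)\le\Big(1-\sum_{j=1}^J\rho_j\Big)R_J+\sum_{j=1}^J\Big[\rho_jR_{j-1}+4h\rho_j(R_{j-1}-R_j+1)+24h^2\sqrt{\rho_jTK}\Big].
\]
Collect the coefficient of each $R_j$. For $R_0$ it is $(1+4h)\rho_1$, so this term is at most $1$. For $1\le j<J$ it is $(1+4h\nu)\rho_{j+1}\in[0,2\rho_j]$. For $R_J$ it is $1-\sum_{j\ge1}\rho_j-2h\nu\in[0,1]$. As all the coefficients are nonnegative, we can substitute \eqref{eq:Rj}:
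\[
\Reg(u)\le1+2h+\frac{2X}{\sqrt{\rho_J}}+\big(4X+24h^2\sqrt{TK}\big)\sum_j\sqrt{\rho_j}
=O\big(h^{6.5}\sqrt{T(K+P)}\big).
\]

For the lower bound we use \cite[Theorem 5.1]{ACFS}: with $k\ge2$ arms and $n$ rounds, every algorithm has regret at least $\frac1{20}\min\{\sqrt{kn},n\}$ against the best fixed arm on some reward table. Taking $k=K$ and $n=T$ gives the term in $K$.

Next, take a ball of radius $\varrho$ with $k=1+\lambda\varrho$ arms, and give all other arms reward zero. Split time into $S=\min\{T,\lfloor P/(2\varrho)\rfloor+1\}$ epochs, each of length at least $T/(2S)$. Once the rewards of earlier epochs are fixed, the learner's behavior in the next epoch is a randomized algorithm, and we choose a hard table for it. Let $u$ play the best arm of the ball in each epoch. Then $P(u)\le2\varrho(S-1)\le P$ and $\Reg(u)\ge\frac1{40}\min\{\sqrt{kST},T\}$. Since $kS\ge\min\{T,\lambda P/2\}$, this gives the term in $P$.
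\end{proof}

\section{Benchmark Is a Moving Price, Variation Is Unknown}\label{sec:price}

\begin{theorem}\label{thm:price}
There is a polynomial-time pricing algorithm, given only $T$, such that for all values, all price paths $u$ and all $\alpha\ge1$,
\[
\Reg(u)=O\Big(\big(T^{2/3}+T^{\frac{\alpha+1}{\alpha+2}}V_\alpha(u)^{\frac1{\alpha+2}}\big)\log^7T\Big).
\]
Conversely, for all $\alpha\ge1$ and $V\in[0,T]$, every algorithm has regret $\Omega(T^{2/3}+T^{\frac{\alpha+1}{\alpha+2}}V^{\frac1{\alpha+2}})$ on some value sequence, against some path with $V_\alpha(u)\le V$.
\end{theorem}

\begin{proof}
For each power of two $\delta\in[T^{-1/3},1]$, take the grid $\{0,\delta,2\delta,\dots,1\}$. Lay these grids one after another on consecutive integers, and run Algorithm 3 on the resulting arms. Here $K=O(T^{1/3})$ and $\lambda\le2$, and the reward of a posted price can be computed from the feedback.

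Fix $u$ and one grid $\delta$. Let $t_0=1$, and let $t_i$ be the first $t>t_{i-1}$ with $|u_t-u_{t_{i-1}}|\ge\delta$. From round $t_i$ until the next such time, put
\[
u'_t=\max\{0,\ \delta(\lfloor u_{t_i}/\delta\rfloor-1)\}.
\]
Then $u_t-3\delta\le u'_t\le u_t$. Lowering a price never loses a sale, so $r_t(u'_t)\ge r_t(u_t)-3\delta$. As an arm sequence, $u'$ has length
\begin{equation}\label{eq:round}
P(u')\le\sum_i\Big(\frac{|u_{t_i}-u_{t_{i-1}}|}{\delta}+1\Big)\le2\sum_i\frac{|u_{t_i}-u_{t_{i-1}}|^\alpha}{\delta^\alpha}\le\frac{2V_\alpha(u)}{\delta^\alpha}.
\end{equation}
By Theorem~\ref{thm:metric},
\[
\Reg(u)\le3\delta T+O\Big(\big(T^{2/3}+\sqrt{TV_\alpha(u)/\delta^\alpha}\big)\log^7T\Big).
\]
Take $\delta$ to be the smallest power of two that is at least $\max\{T^{-1/3},(V_\alpha(u)/T)^{1/(\alpha+2)}\}$. This choice is made only in the analysis, and it gives the upper bound.

Kleinberg and Leighton \cite{KL} prove that every seller has regret $\Omega(T^{2/3})$ against a fixed price on some value sequence. For the other term, let $V>0$, $\delta=\frac18(V/T)^{1/(\alpha+2)}$ and $L=\lfloor1/(64\delta^2)\rfloor$. Split time into blocks of length $L$, the last possibly shorter, and draw an independent uniform sign for each block.

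Given the signs, values are independent and lie in $\{0,\frac12,\frac12+\delta\}$, with $\Pr[v_t=0]=\frac12$. The probability of $\frac12+\delta$ is $\frac12$ for a positive sign and $\frac12-2\delta$ for a negative sign. The benchmark posts the price with the best expected revenue, which is $\frac12+\delta$ or $\frac12$ respectively. Its $\alpha$-variation is at most $T\delta^\alpha/L\le128T\delta^{\alpha+2}\le V$.

Under a positive sign, every price outside $(\frac12,\frac12+\delta]$ has expected regret at least $\delta/2$. Under a negative sign, the same holds for every price inside this interval. One round of feedback has KL divergence at most $16\delta^2$ between the negative and the positive sign, so a whole block has at most $1/4$. By Pinsker's inequality, in every round the seller is on the wrong side with probability at least $1/4$. Her expected regret is therefore at least $\delta T/8$, and some realization of the signs and values attains this.
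\end{proof}

With $\alpha=1$, this is the rate $\tilde\Theta(T^{2/3}(1+V)^{1/3})$. The benchmark in the lower bound can be interpreted at a bounded speed as well: lowering its price early by $O(\delta)$ is not needed, because one may instead let it travel between the two prices during a constant fraction of each block, with the values set to zero in those rounds. Taking $\delta$ to be a small multiple of $\epsilon^{1/3}$ gives the rate quoted in Section~\ref{sec:results}.

Because the upper bound holds for every value sequence, it also covers random demand. The second part of the next corollary is the counterpart of the stochastic environment of \cite{PSTW}.

\begin{corollary}\label{cor:stoch}
Let the values and the benchmark be random and independent of the seller's random numbers. The algorithm of Theorem~\ref{thm:price} has the following guarantees.
\begin{enumerate}
\item[(a)] Suppose that $v_t$ has an arbitrary distribution $\mathcal D_t$, and that some sequence of monopoly prices for $\mathcal D_1,\dots,\mathcal D_T$ has total variation $V$. The expected regret against these prices is $\tilde O(T^{2/3}(1+V)^{1/3})$.
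\item[(b)] Suppose that $u_t=f(Y_t)$, where $f:\mathbb R\to[0,1]$ is $1$-Lipschitz and $Y$ is a martingale with increments bounded by $\epsilon\le1$. Then $\E\,\Reg(u)=\tilde O(T^{2/3}+T\epsilon^{1/2})$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), condition on the values. For (b), the $t_i$ above are stopping times. Orthogonality of martingale increments gives $\E\sum_i(u_{t_i}-u_{t_{i-1}})^2\le\E(Y_T-Y_1)^2\le\epsilon^2T$. By the middle bound in \eqref{eq:round} with $\alpha=2$, we have $\E P(u')\le2\epsilon^2T/\delta^2$. Theorem~\ref{thm:metric} and Jensen's inequality bound the expected regret by $3\delta T+\tilde O(T^{2/3}+\epsilon T/\delta)$. Take $\delta$ of order $\max\{T^{-1/3},\epsilon^{1/2}\}$.
\end{proof}

The same reduction settles the corresponding question for continuum-armed bandits.

\begin{corollary}\label{cor:lip}
Fix $d$, and let the actions be $[0,1]^d$ with the sup norm. Suppose that rewards lie in $[0,1]$ and are independent across rounds, and that their mean in each round is an arbitrary $1$-Lipschitz function. For $0\le V\le T$, the minimax expected regret against paths of length at most $V$ is $\tilde\Theta(T^{\frac{d+1}{d+2}}(1+V)^{\frac1{d+2}})$. One algorithm attains this for all $V$.
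\end{corollary}

\begin{proof}
Use the disjoint union of the grids $\{0,\delta,\dots,1\}^d$, over powers of two $\delta\in[T^{-1/(d+2)},1]$. This gives $K=O(T^{d/(d+2)})$ arms. Let the distance be $\delta^{-d}\|x-y\|_\infty$ within grid $\delta$, and $K$ between different grids. A ball of radius $\varrho<K$ that is not a single point has at most $(3\min\{\varrho\delta^d,1\}/\delta)^d\le3^d\varrho$ arms. Hence $\lambda\le3^d$.

Round the benchmark to a nearest point of grid $\delta$, updating only when it has moved by at least $\delta$ since the last update. This loses at most $2\delta T$ in expected reward and gives length at most $2V\delta^{-d}$. Apply Theorem~\ref{thm:metric} conditionally on the realized rewards, with $\delta$ of order $((1+V)/T)^{1/(d+2)}$.

For the lower bound, stationary Lipschitz bandits with $n$ rounds have minimax regret $\Omega(n^{(d+1)/(d+2)})$ \cite{KSU,BMSS}. Apply this in each of $\min\{T,\lfloor V\rfloor+1\}$ nearly equal epochs, as in the proof of Theorem~\ref{thm:metric}.
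\end{proof}

\appendix

\section{Comparison to Adaptive Values}\label{app:adaptive}

The proof of Lemma~\ref{lem:track} conditions on the future, which is possible only because the rewards are fixed in advance. This assumption cannot be removed, even if the benchmark stays fixed in advance and $V$ is known.

\begin{theorem}\label{thm:adaptive}
Let $0<V\le T$. For every seller there are a fixed price path $u$ with $V_1(u)\le V$, and a rule that draws each $v_t$ from a distribution depending on the earlier prices and sales, such that
\[
\E\sum_t\big(r_t(u_t)-r_t(p_t)\big)\ge\frac1{512}\,T^{3/4}V^{1/4}.
\]
\end{theorem}

\begin{proof}
Let $k=\lceil(T/V)^{1/4}\rceil$ and $\delta=1/(4k)$, and put $x_i=\frac12+i\delta$ for $0\le i\le2k$. Split time into blocks of length $L=2k/\delta^2$, the last possibly shorter. For each block, draw independent fair bits $\beta_i\in\{0,1\}$, one for each of the $k$ odd indices $i$.

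Let $\mu_{t,i}$ be the posterior mean of the current $\beta_i$, given the prices and sales before round $t$. Draw $v_t$ from $\{0,x_0,\dots,x_{2k}\}$ so that, given the bits and the past,
\[
\Pr[v_t\ge x_i]=\frac1{4x_i}+\frac\delta4(\beta_i-\mu_{t,i})\,\one\{i\text{ is odd}\}.
\]
This defines a distribution, because the numbers $1/(4x_i)$ lie in $[\frac14,\frac12]$ and consecutive ones differ by at least $\delta/4$. Given the seller's information, each perturbation has mean zero. So she earns at most $1/4$ per round in expectation.

The likelihood of a round's feedback involves at most one bit. Hence the bits remain independent under the posterior, and at most one $\mu_{t,i}$ changes in each round. With $\mu=\mu_{t,i}$ and $D=1/(4x_i)$, Bayes' rule gives a change of $\mu(1-\mu)\delta/(4D)$ after a sale and $-\mu(1-\mu)\delta/(4(1-D))$ otherwise. Both have absolute value at most $\delta/4$. Within a block the posterior means are martingales starting at $\frac12$, so
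\[
\sum_{i\text{ odd}}\E\big(\mu_{t,i}-\tfrac12\big)^2\le\frac{L\delta^2}{16}=\frac k8,
\qquad\text{and hence}\qquad
\frac1k\sum_{i\text{ odd}}\E\big[\mu_{t,i}(1-\mu_{t,i})\big]\ge\frac18 .
\]

For odd $i$, let $u^i$ post $x_i$ in blocks with $\beta_i=1$, and $x_{i-1}$ in the other blocks. Its total variation is at most $T\delta/L=T/(128k^4)\le V$. Its expected revenue in round $t$ is
\[
\frac14+\frac{x_i\delta}4\,\E\big[\mu_{t,i}(1-\mu_{t,i})\big].
\]
Averaged over odd $i$, this is at least $\frac14+\delta/64$. So some $i$ and some realization of the bits give expected regret at least $\delta T/64$. With the bits fixed, $u^i$ is a fixed path, and the $\mu_{t,i}$ remain functions of the past prices and sales. Finally, $\delta\ge\frac18(V/T)^{1/4}$.
\end{proof}

\end{document}
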